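\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Salter's target group for $B_4$ has an infinite cyclic quotient killing the Burau image, and is not finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salter asked whether the Burau representation maps $B_n$ onto the central quotient $\overline{\Gamma_n}$ of a certain unitary group over $\Z[t,t^{-1}]$. For $n=4$, Lee deduced a negative answer from faithfulness, by finding counterexamples in two centralizers. Without using faithfulness, we construct a nonzero homomorphism $\overline{\Gamma_4}\to\Z$ that vanishes on the Burau image. Hence even the normal closure of the image has infinite index. The homomorphism is nonzero on both of Lee's centralizers, and neither centralizer is finitely generated. We also prove that $H_2(\overline{\Gamma_4};\Q)$ is infinite-dimensional, that $\overline{\Gamma_n}$ is not of type $\mathrm{FP}_{n-2}$ for any $n\ge3$, and that the separation hypothesis of Dehornoy and Lee fails for $n=5$.
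\end{abstract}

\section{Introduction}

Put $\Lambda=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$. The unreduced \emph{Burau representation} $\beta_n:B_n\to\mathrm{GL}(n,\Lambda)$ is defined on the standard generators of the braid group by
\[
\sigma_i\mapsto I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1}.
\]
Describing its image is Problem 14 in Birman's 1974 book \cite{Birman}. In 1984, Squier \cite{Squier} found an invariant Hermitian form. In 2021, Salter \cite{Salter} collected the known constraints into a group $\Gamma_n\supset\beta_n(B_n)$ (Definition 2.1), and proved that $\beta_n(B_n)$ is $(t-1)$-adically dense in it for $n\ge5$. He asked whether the induced map $\overline{\beta_n}:B_n\to\overline{\Gamma_n}$ to the central quotient is onto. The reduced representation gives an isomorphic pair of groups, so our results apply to it as well.

Lee \cite{Lee3} proved that the image has infinite index when $n=3$. For $n=4$, he showed that if $\beta_4$ is faithful, then there are counterexamples commuting with the image of $(\sigma_3\sigma_2\sigma_3)^2$, and counterexamples commuting with the image of $\sigma_3$ \cite[Theorems 1.1 and 1.2]{Lee4}. A recent preprint of Bharathram, Birman and Brendle \cite{BBB} proves this faithfulness. Combined with Lee's arguments, it shows that $\overline{\beta_4}(B_4)$ has infinite index.

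These results leave open whether the image normally generates $\overline{\Gamma_4}$, whether it surjects onto every finite quotient, and whether $\overline{\Gamma_4}$ can be obtained from $B_4$ by adding finitely many generators and relations. We show that all three answers are negative. Nothing in this paper depends on the faithfulness of $\beta_4$.

\begin{theorem}
There is a nonzero homomorphism $\chi:\overline{\Gamma_4}\to\Z$ that vanishes on $\overline{\beta_4}(B_4)$. In particular, the normal closure of $\overline{\beta_4}(B_4)$ has infinite index, and for every $k\ge1$ it lies in a normal subgroup of index $k$.
\end{theorem}

Thus $\chi(A)=0$ is a new necessary condition in Birman's problem. The next theorem strengthens both of Lee's theorems.

\begin{theorem}
Let $C$ be the centralizer in $\overline{\Gamma_4}$ of $\overline{\beta_4}((\sigma_3\sigma_2\sigma_3)^2)$ or of $\overline{\beta_4}(\sigma_3)$. Then $\chi(C)\ne0$, so the normal closure of the Burau image meets $C$ in a subgroup of infinite index. Moreover, $C$ is not finitely generated.
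\end{theorem}

To construct $\chi$, we follow a matrix along the unit circle from $t=i$ to $t=-1$. At the first point it fixes a vector, and at the second it determines an element of $\SL(2,\Z)$. The modular discriminant converts this path into an integer, which we compare with the degree of the determinant. The role of the discriminant as a primitive of the Euler class of $\SL(2,\Z)$ is classical (see Atiyah \cite{Atiyah}), and Gambaudo and Ghys \cite{GG} used the related Rademacher function to compute signatures of $3$-braids. Our point is that such an invariant is defined on all of $\Gamma_4$, where it differs from the degree of the determinant.

Next, we consider the target groups as abstract groups.

\begin{theorem}
The space $H_2(\overline{\Gamma_4};\Q)$ is infinite-dimensional. More generally, for every $n\ge3$, neither $\Gamma_n$ nor $\overline{\Gamma_n}$ is of type $\mathrm{FP}_{n-2}$. In particular, these groups are not finitely generated for $n=3$, and not finitely presented for $n=4$.
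\end{theorem}

This parallels the theorem of Bux, Mohammadi and Wortman \cite{BMW} that $\SL(m,\Z[t])$ is not of type $\mathrm{FP}_{m-1}$. Like them, we use a Bruhat--Tits building. Our groups have no nontrivial unipotent elements, and we work with periodic flats instead.

Finally, Lee \cite[Lemma 2.4]{Lee4} proposed to carry counterexamples to more strands by means of \emph{separation hypotheses}, which go back to Dehornoy \cite{Dehornoy}. The hypothesis $(\mathrm{SH}_n)$ says that a matrix in $\beta_n(B_n)$ with trivial first row and column lies in $\beta_n(\langle\sigma_2,\dots,\sigma_{n-1}\rangle)$. Lee showed that $(\mathrm{SH}_4)$ follows from the faithfulness of $\beta_4$. The next case is false.

\begin{theorem}
There is a matrix $A\in\Gamma_4$ such that $\chi(A)=48$ and $A\oplus1\in\beta_5(B_5)$. Consequently, $(\mathrm{SH}_5)$ fails.
\end{theorem}

The paper is organized as follows. Section 2 describes the target groups. In Section 3, we construct $\chi$ and prove Theorems 1.4 and 1.1. In Section 4, we evaluate $\chi$ on the two centralizers. In Section 5, we use the building to prove Theorems 1.2 and 1.3.

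\section{The Target Groups}

We replace every matrix by its transpose, which is Salter's original convention and affects none of our statements. Write $A^*=\bar A^{T}$. Let $J_n$ have entries $1$ on the diagonal, $-t^{-1}$ above it and $-t$ below it. Put $v_n=(t,\dots,t^n)^T$.

\begin{definition}
The group $\Gamma_n$ consists of the matrices $A\in\mathrm{GL}(n,\Lambda)$ with all column sums $1$ such that $Av_n=v_n$, $A^*J_nA=J_n$, and $A|_{t=1}$ is a permutation matrix.
\end{definition}

It is convenient to use Goldschmidt's normalization of the form \cite{Goldschmidt}. Define $h$ on $\Lambda^n$, antilinear in the first variable, by
\[
h(e_i,e_i)=1+t,\qquad h(e_i,e_j)=t\ \ (i<j),\qquad h(e_i,e_j)=1\ \ (i>j).
\]
Then $h(z',z)=t\,\overline{h(z,z')}$, and the $(i,j)$-entry of $J_n$ is $(1+t^{-1})h(e_i,e_j)-(t^{-1}+1+t)$. Put
\[
\alpha_i=e_i-e_{i+1},\qquad L_k=\Lambda\alpha_1\oplus\dots\oplus\Lambda\alpha_k .
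\]
We have $h(\alpha_i,z)=tz_i-z_{i+1}$. Hence $v_n$ is orthogonal to $L_{n-1}$, and the nonzero entries of the Gram matrix $H$ of $L_{n-1}$ are
\[
h(\alpha_i,\alpha_i)=1+t,\qquad h(\alpha_i,\alpha_{i+1})=-1,\qquad h(\alpha_{i+1},\alpha_i)=-t.
\]
Its determinant is $1+t+\dots+t^{n-1}$.

A \emph{root} is a vector $u\in L_{n-1}$ with $h(u,u)=1+t$. Its \emph{reflection} is the isometry
\[
s_u(z)=z-h(u,z)\,u,
\]
which multiplies $u$ by $-t$ and fixes $u^\perp$. We have $\beta_n(\sigma_i)=s_{\alpha_i}$, and we abbreviate this matrix to $\sigma_i$. The full twist on the first $k$ strands multiplies $L_{k-1}$ by $t^k$ and fixes $L_{k-1}^\perp$.

\begin{lemma}\label{target}
Let $n\ge3$.
\begin{enumerate}
\item The group $\Gamma_n$ consists of the isometries $A$ of $(\Lambda^n,h)$ with $(A-I)\Lambda^n\subset L_{n-1}$. In particular, it contains every reflection $s_u$.
\item Restriction identifies $\Gamma_n$ with the group of isometries $B$ of $L_{n-1}$ such that $(B-I)H^{-1}$ has entries in $\Lambda$.
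\item The center of $\Gamma_n$ is generated by the image of the full twist.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A matrix with column sums $1$ preserves $J_n$ if and only if it preserves $h$. Such a matrix satisfies $h(Az,v_n)=h(z,v_n)$ for all $z$, so it fixes $v_n$. At $t=1$ it is an integral orthogonal matrix with column sums $1$, hence a permutation matrix.

(2) Over $\Q(t)$, the unique extension of $B$ fixing $v_n$ is
\[
z\mapsto z+(B-I)H^{-1}\bigl(h(\alpha_j,z)\bigr)_j ,
\]
where the last term is written in the basis $(\alpha_i)$. The map $z\mapsto(h(\alpha_j,z))_j$ sends $\Lambda^n$ onto $\Lambda^{n-1}$, and the assertion follows.

(3) A central element has each $\alpha_i$ as an eigenvector. Since $h(\alpha_i,\alpha_{i+1})\ne0$, it acts on $L_{n-1}$ by a scalar $\pm t^k$. The upper right entry of $H^{-1}$ is $1/\det H$. By (2), $1+t+\dots+t^{n-1}$ divides $\pm t^k-1$. Thus the sign is $+$ and $n\mid k$.
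\end{proof}

From now on, elements of $\Gamma_n$ are usually written as matrices on $L_{n-1}$. We regard $\Gamma_k$ as a subgroup of $\Gamma_n$ by using the first $k$ strands. By Lemma \ref{target}(2), at any specialization of $t$ the group $\Gamma_n$ fixes the kernel of $H$ pointwise.

\section{A Homomorphism Vanishing on Braids}

In this section $n=4$. At $t=-1$, the form $h$ on $L_3$ becomes alternating, with radical $\Z(\alpha_1+\alpha_3)$. The quotient by the radical is $\Z^2$, with basis $\alpha_1,\alpha_2$, and the induced form is unimodular. This gives a homomorphism
\[
\rho:\Gamma_4\to\SL(2,\Z),\qquad
\rho(\sigma_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\rho(\sigma_2)=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]

\begin{definition}
The \emph{divisibility} of a root $u=a_1\alpha_1+a_2\alpha_2+a_3\alpha_3$ is that of its image in $\Z^2$, namely
\[
d(u)=\gcd\bigl(a_1(-1)-a_3(-1),\,a_2(-1)\bigr).
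\]
It is constant on $\Gamma_4$-orbits.
\end{definition}

Specialize $t=e^{i\theta}$, where $\pi/2\le\theta\le\pi$. Then $h_\theta=e^{-i\theta/2}h$ is a Hermitian form on $\C^3$. In the basis $e^{ij\theta/2}\alpha_j$, $j=1,2,3$, its matrix is
\[
2\cos(\theta/2)\,I-\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.
\]
This matrix has eigenvectors $f_\theta=(1,\sqrt2,1)$, $(1,0,-1)$ and $(1,-\sqrt2,1)$, with eigenvalues
\[
2\cos(\theta/2)-\sqrt2,\qquad 2\cos(\theta/2),\qquad 2\cos(\theta/2)+\sqrt2 .
\]
The last two are nonnegative. The first is zero at $\theta=\pi/2$ and negative for $\theta>\pi/2$. Let $\lambda_\theta(z)$ be the coefficient of $f_\theta$ when $z$ is expanded in this eigenbasis. Put
\[
N_{\pi/2}=\C^\times f_{\pi/2},\qquad N_\theta=\{z:h_\theta(z,z)<0\}\quad(\theta>\pi/2).
\]
Each $N_\theta$ is $\Gamma_4$-invariant, and $\lambda_\theta$ does not vanish on it. Moreover, $\Gamma_4$ fixes $N_{\pi/2}$ pointwise. Therefore $\Gamma_4$ acts continuously on
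\[
P=\{(\theta,z):z\in N_\theta,\ \lambda_\theta(z)=1\}
\qquad\text{by}\qquad A\cdot(\theta,z)=\bigl(\theta,Az/\lambda_\theta(Az)\bigr).
\]
The space $P$ is contractible: first scale the other two eigencoordinates to zero, and then move $\theta$ to $\pi/2$. So there is a unique continuous logarithm
\[
\ell(A,p)=\log\lambda_\theta(Az),\qquad p=(\theta,z)\in P,
\]
that vanishes at $\theta=\pi/2$. Uniqueness gives
\begin{equation}\label{cocycle}
\ell(AB,p)=\ell(A,B\cdot p)+\ell(B,p).
\end{equation}

Now let $\theta=\pi$, and write $z\equiv\omega_1\alpha_1+\omega_2\alpha_2$ modulo the radical. Then $h_\pi(z,z)=-2\,\mathrm{Im}(\bar\omega_1\omega_2)$, so $z\in N_\pi$ exactly when $-\omega_1/\omega_2$ lies in the upper half-plane. Let
\[
\Delta(\tau)=e^{2\pi i\tau}\prod_{k\ge1}(1-e^{2\pi ik\tau})^{24}
\]
be the modular discriminant, which has weight $12$ and no zeros. The function
\[
D(z)=\omega_2^{-12}\Delta(-\omega_1/\omega_2)
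\]
on $N_\pi$ is nowhere zero, homogeneous of degree $-12$, and invariant under $\SL(2,\Z)$ acting on $(\omega_1,\omega_2)$. In particular it is $\Gamma_4$-invariant. Choose a continuous logarithm $G$ of $D$ on the convex fiber $P_\pi$ of $P$.

\begin{definition}
For $A\in\Gamma_4$ and $p\in P_\pi$, put
\[
W(A)=\frac1{2\pi i}\bigl(12\,\ell(A,p)+G(p)-G(A\cdot p)\bigr).
\]
Write $\det A=\pm t^{e(A)}$, and define $\chi(A)=W(A)-e(A)$.
\end{definition}

Since $D(Az/\lambda_\pi(Az))=\lambda_\pi(Az)^{12}D(z)$, the number $W(A)$ is an integer. By continuity it is independent of $p$. By \eqref{cocycle}, $W$ is a homomorphism, and hence so is $\chi$.

\begin{lemma}\label{reflection}
For every root $u\in L_3$, we have $\chi(s_u)=d(u)^2-1$.
\end{lemma}

\begin{proof}
For $0\le r\le1$, put
\[
s^{(r)}(z)=z-c_r(\theta)\,h(u,z)\,u,\qquad
c_r(\theta)=\frac{1-e^{ir(\theta-\pi)}}{1-e^{i(\theta-\pi)}},\qquad c_r(\pi)=r.
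\]
This is continuous in $(r,\theta)$. For $\theta<\pi$, the map $s^{(r)}$ multiplies $u$ by $e^{ir(\theta-\pi)}$ and fixes $u^\perp$. It is therefore an isometry, and by continuity it is also one at $\theta=\pi$. It fixes $N_{\pi/2}$ pointwise, and $s^{(0)}=I$, $s^{(1)}=s_u$.

Take the continuous logarithm of $\lambda_\theta(s^{(r)}z)$ on $[0,1]\times P$ that vanishes for $r=0$. It also vanishes for $\theta=\pi/2$, so at $r=1$ it equals $\ell(s_u,\cdot)$. Hence, for $p=(\pi,z)$, the number $\ell(s_u,p)$ is the change of $\log\lambda_\pi$ along the segment
\begin{equation}\label{segment}
z_r=z-r\,h(u,z)\,u,\qquad 0\le r\le1.
\end{equation}
A continuous logarithm of $D(z_r)$ is $G(z_r/\lambda_\pi(z_r))-12\log\lambda_\pi(z_r)$. Thus the change of $\log D$ along \eqref{segment} is $-2\pi iW(s_u)$.

The image of $u$ in $\Z^2$ is $d=d(u)$ times a primitive vector. By the $\SL(2,\Z)$-invariance of $D$, we may compute the change of $\log D$ assuming that this vector is $\alpha_1$. The segment is then $(\omega_1+rd^2\omega_2,\ \omega_2)$. Along it, the variable of $\Delta$ moves horizontally by $-d^2$. The product formula shows that $\log D$ changes by $-2\pi id^2$. So $W(s_u)=d^2$, while $e(s_u)=1$.
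\end{proof}

Since $d(\alpha_i)=1$ for $i=1,2,3$, we conclude that
\begin{equation}\label{vanish}
\chi(\beta_4(B_4))=0.
\end{equation}
By Lemma \ref{target}(3), $\chi$ descends to $\overline{\Gamma_4}$. It remains to find a root of divisibility greater than $1$. One is contained in Bigelow's proof that $\beta_5$ is not faithful.

\begin{proof}[Proof of Theorem 1.4]
Consider Bigelow's braids \cite{Bigelow}
\[
\psi_1=\sigma_3^{-1}\sigma_2\sigma_1^2\sigma_2\sigma_4^3\sigma_3\sigma_2,\qquad
\psi_2=(\sigma_4^{-1}\sigma_3\sigma_2\sigma_1^{-2}\sigma_2)(\sigma_1^2\sigma_2^2\sigma_1\sigma_4^5),
\]
and the root $u=t^5\psi_2\psi_1^{-1}\alpha_4\in L_4$. On a vector $\sum a_j\alpha_j$, with $a_0=a_5=0$, the generators change one coordinate:
\[
\sigma_i:\ a_i\mapsto t(a_{i-1}-a_i)+a_{i+1},\qquad
\sigma_i^{-1}:\ a_i\mapsto a_{i-1}+t^{-1}(a_{i+1}-a_i).
\]
These rules give
\[
t^5\psi_1^{-1}\alpha_4=(t^3-t^2,\ \ t^3-2t^2+t-1,\ \ t^4-t^3-t,\ \ t^5-t^4+t^3-t^2).
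\]
Applying $\sigma_1^2\sigma_2^2\sigma_1\sigma_4^5$ leaves $a_3$ unchanged and yields
\begin{align*}
a_1&=-2t+3t^2-4t^3+5t^4-5t^5+3t^6-t^7,\\
a_2&=-2t+2t^2-3t^3+4t^4-3t^5+t^6,\\
a_4&=-t^2+t^3-2t^4+3t^5-3t^6+3t^7-3t^8+2t^9-t^{10}.
\end{align*}
Applying the remaining factor of $\psi_2$, we find that $u$ has $a_4=0$ and
\begin{align*}
a_1&=-t^{-1}+2-4t+5t^2-6t^3+6t^4-5t^5+3t^6-t^7,\\
a_2&=-1+t-3t^2+4t^3-5t^4+6t^5-6t^6+5t^7-3t^8+t^9,\\
a_3&=-t+t^2-2t^3+3t^4-3t^5+3t^6-3t^7+2t^8-t^9.
\end{align*}
The vanishing of $a_4$ is Bigelow's discovery. It says that $u\in L_3$, so $u$ defines a reflection $A\in\Gamma_4$. The matrix $A\oplus1$ is the conjugate of $\sigma_4$ by $\psi_2\psi_1^{-1}$, and hence lies in $\beta_5(B_5)$.

At $t=-1$ we have $(a_1,a_2,a_3)=(33,-35,19)$. So $d(u)=\gcd(14,35)=7$, and $\chi(A)=48$ by Lemma \ref{reflection}. By \eqref{vanish}, $A\oplus1\notin\langle\sigma_1,\sigma_2,\sigma_3\rangle$.

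The matrix $\sigma_1\sigma_2\sigma_3\sigma_4$ sends $\alpha_i$ to $t\alpha_{i+1}$ for $i\le3$. Conjugating $A\oplus1$ by it gives an element of $\beta_5(B_5)$ with trivial first row and column that is not in $\langle\sigma_2,\sigma_3,\sigma_4\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
By \eqref{vanish} and Theorem 1.4, the image of $\chi$ is infinite cyclic and its kernel contains $\overline{\beta_4}(B_4)$. The other assertions follow at once.
\end{proof}

\section{Counterexamples in the Centralizers}

If an element commutes with $B\in\Gamma_4$ modulo the center, then it commutes with $B$, since a nontrivial central element has determinant different from $1$. So we may compute centralizers in $\Gamma_4$.

We begin with $\sigma_3$. Put $x=t+t^{-1}$ and $w=\alpha_1+(1+t)\alpha_2+t\alpha_3$. The orthogonal complement of $\alpha_3$ in $L_3$ is
\[
M=\Lambda\alpha_1\oplus\Lambda w,\qquad h(\alpha_1,w)=0,\qquad h(w,w)=(1+t)x .
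\]

\begin{lemma}\label{pell}
There are roots $u_1,u_2,\ldots\in M$ with $1<d(u_1)<d(u_2)<\cdots$. Their reflections commute with $\sigma_3$ and have distinct positive values of $\chi$.
\end{lemma}

\begin{proof}
Up to units, the first row of the matrix found by Lee in \cite[proof of Theorem 1.2]{Lee4} is
\begin{align*}
a&=(1-t+t^2)(2-6t+9t^2-8t^3+6t^4-2t^5),\\
b&=(1-t)(2-2t+t^2)(2-2t+2t^2-t^3).
\end{align*}
Expanding in $x$, we have
\begin{align*}
a\bar a&=(1-x)^2(1-8x+40x^2-50x^3+24x^4-4x^5),\\
b\bar b&=(2-x)(5-6x+2x^2)(1-4x+6x^2-2x^3),
\end{align*}
and therefore $a\bar a+x\,b\bar b=1$. Hence
\[
q=\begin{pmatrix}a&-x\bar b\\ b&\bar a\end{pmatrix}
\]
is an isometry of $M$ in the basis $\alpha_1,w$, and $u_k=q^k\alpha_1$ is a root.

At $t=-1$ we have $a=99$, $b=70$ and $x=-2$. So $u_k$ specializes to $a_k\alpha_1+b_kw$, where $a_k+b_k\sqrt2=(99+70\sqrt2)^k$. The image of $w$ in $\Z^2$ is $2\alpha_1$. Thus $d(u_k)=a_k+2b_k$, which increases strictly from $d(u_1)=239$. Now apply Lemma \ref{reflection}.
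\end{proof}

We turn to $(\sigma_3\sigma_2\sigma_3)^2$. It is conjugate in $B_4$ to the full twist on the first three strands, whose centralizer contains $\Gamma_3$. To show that $\chi(\Gamma_3)\ne0$, we use the following estimate.

\begin{lemma}\label{estimate}
Let $A\in\Gamma_4$ satisfy $\rho(A)=\rho(\sigma_1)^k$, and suppose that all powers of $t$ in its entries have exponents in $[-\nu,\nu]$. Then $|W(A)-k|\le c(\nu+1)$, where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $p=(\pi,f_\pi)$. The function $\lambda_\theta(Af_\theta)$ is a complex Laurent polynomial in $e^{i\theta/2}$, of degree $O(\nu+1)$, with no zeros for $\pi/2\le\theta\le\pi$. The argument of each linear factor changes by at most $2\pi$ along this arc. Hence $\mathrm{Im}\,\ell(A,p)=O(\nu+1)$.

By \eqref{cocycle} and \eqref{segment}, $\ell(\sigma_1^k,p)$ is the change of $\log\lambda_\pi$ along a straight segment. So its imaginary part has absolute value less than $\pi$.

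The functions $\lambda_\pi$ and $G$ depend only on the class of a vector modulo the radical, so $G(A\cdot p)=G(\sigma_1^k\cdot p)$. As $W(\sigma_1^k)=k$, we obtain
\[
W(A)-k=\frac{12}{2\pi}\,\mathrm{Im}\bigl(\ell(A,p)-\ell(\sigma_1^k,p)\bigr)=O(\nu+1).\qedhere
\]
\end{proof}

Put $\varepsilon=1+t$. For $k\ge1$, let $K_k$ be the normal subgroup of $\Gamma_3$ consisting of the elements of determinant $1$ that are congruent to $I$ modulo $\varepsilon^k$ on $L_2$. Consider the involutive isometries
\[
R_1=\begin{pmatrix}-1&2/\varepsilon\\0&1\end{pmatrix},\qquad
R_2=\begin{pmatrix}1&0\\2t/\varepsilon&-1\end{pmatrix}
\]
of $L_2\otimes\Q(t)$. Here $R_i$ negates $\alpha_i$ and fixes $\alpha_i^\perp$, so $R_2$ is conjugate to $R_1$ by a braid. Let $E_{12}$ be the usual matrix unit.

\begin{lemma}\label{depth}
\begin{enumerate}
\item Let $k\ge2$ and $A=I+\varepsilon^kY\in K_k$. Then $R_1AR_1\in\Gamma_3$, and
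\[
R_1AR_1=I+\varepsilon^{k-2}Y',\qquad Y'(-1)=4\,Y_{21}(-1)\,E_{12},
\]
where $Y'$ has entries in $\Lambda$.
\item We have $K_2\ne K_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $Y'=(\varepsilon R_1)Y(\varepsilon R_1)$, and note that $\varepsilon R_1$ specializes to $2E_{12}$ at $t=-1$. Thus $R_1AR_1$ is an isometry of $L_2$. The matrix
\[
(R_1AR_1-I)H^{-1}=R_1\,(A-I)H^{-1}\,R_1^*
\]
has entries in $\Lambda[(1+t+t^2)^{-1}]\cap\Lambda[\varepsilon^{-1}]=\Lambda$. Apply Lemma \ref{target}(2).

(2) By Lee's theorem \cite[Theorem 1.1]{Lee3}, there is an element of $\Gamma_3$ outside $\beta_3(B_3)$. Since $B_3$ maps onto $\SL(2,\Z)$, we may multiply it by a braid so that it becomes $I$ modulo $\varepsilon$ on $L_2$. It is not scalar on $L_2$, by Lemma \ref{target}(3). So its commutator with $\sigma_1$ or with $\sigma_2$ is a nontrivial element of $K_1$.

Let $k\ge1$ be minimal with $K_k\ne K_{k+1}$, and choose $I+\varepsilon^kY\in K_k$ with $Y_0=Y(-1)\ne0$. The determinant condition makes $Y_0$ traceless. Since $H_0=H(-1)$ is alternating, this means $Y_0^TH_0+H_0Y_0=0$. On the other hand, $\bar\varepsilon=t^{-1}\varepsilon$, so unitarity gives $(-1)^kY_0^TH_0+H_0Y_0=0$. Hence $k$ is even.

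As $Y_0$ is not scalar, we may conjugate by a braid to arrange $(Y_0)_{21}\ne0$. If $k\ge4$, part (1) now contradicts minimality. Therefore $k=2$.
\end{proof}

\begin{lemma}\label{hereditary}
The restriction of $\chi$ to $\Gamma_3$ is nonzero.
\end{lemma}

\begin{proof}
Choose $A=I+\varepsilon^2Y\in K_2\setminus K_3$. After conjugating by a braid, assume that $Y_{12}(-1)\ne0$. For $N\ge1$, put
\[
A_N=R_1\sigma_2^NA\sigma_2^{-N}R_1\in\Gamma_3 .
\]
By Lemma \ref{depth}(1), $\rho(A_N)=\rho(\sigma_1)^{k_N}$, where
\[
k_N=4\bigl(\rho(\sigma_2)^N\,Y(-1)\,\rho(\sigma_2)^{-N}\bigr)_{21}=-4Y_{12}(-1)N^2+O(N).
\]
The exponents of $t$ in $A_N$, also as a matrix on $L_3$, are $O(N)$, and $\det A_N=1$. Lemma \ref{estimate} gives $\chi(A_N)=-4Y_{12}(-1)N^2+O(N)$, which is nonzero for large $N$.
\end{proof}

\section{The Entire Target Group}

Put $\cO=\Q[[t]]$. Let $X_m$ be the Bruhat--Tits building whose vertices are the homothety classes of $\cO$-lattices in $\Q((t))^m$ (see \cite{AB}). It is a contractible simplicial complex of dimension $m-1$.

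\begin{lemma}\label{proper}
Let $L$ be $L_m$, or the module $M$ of Section 4 with $m=2$. Then the isometry group of $L$, modulo the scalars $t^j$, acts on $X_m$ with finite vertex stabilizers. Consequently, if a subgroup preserves a subcomplex and has finitely many orbits of simplices in it, then this subcomplex is locally finite.
\end{lemma}

\begin{proof}
After multiplication by a power of $t$, an isometry $A$ fixing a given vertex preserves a given lattice. The $t$-adic valuations of the entries of $A$ and $A^{-1}$ are then bounded below, independently of $A$. If $H$ is the Gram matrix of $L$, the identity $A^*=HA^{-1}H^{-1}$ bounds the degrees of the entries of $A$ from above.

The form $h_\theta$ is positive definite for $\theta$ near $0$, so these entries are also uniformly bounded on an arc of the unit circle. Only finitely many integral Laurent polynomials satisfy all these bounds.
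\end{proof}

We recall some facts about trees (see \cite{CM}). Suppose that a group acting on a tree contains a hyperbolic element. Then the union of the axes of its hyperbolic elements is its unique minimal invariant subtree. A normal subgroup containing a hyperbolic element has the same minimal subtree. If the group is finitely generated, then it has finitely many orbits of edges in this subtree.

Put
\[
\Gamma_n^0=\{A\in\Gamma_n:A|_{t=1}=I,\ \det A=1\}.
\]
A matrix of finite order over $\Lambda$ that specializes to $I$ at $t=1$ or at $t=-1$ is the identity. Hence $\Gamma_n^0$ is torsion-free, and it acts freely on $X_{n-1}$ by Lemma \ref{proper}. By Lemma \ref{target}(3), it embeds in $\overline{\Gamma_n}$ with finite index, and its direct product with the center has finite index in $\Gamma_n$.

\begin{lemma}\label{tree}
The minimal subtree $T\subset X_2$ of $\Gamma_3$ has infinitely many edges at the vertex $o=[\cO\alpha_1\oplus\cO\alpha_2]$. Each of them lies on the axis of an element of $\Gamma_3^0$.
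\end{lemma}

\begin{proof}
The normal subgroup $K=K_2\cap\Gamma_3^0$ is nontrivial, since it contains the sixth power of every element of $K_2$. Its nontrivial elements are hyperbolic. Therefore $T$ is also the minimal subtree of $K$ and of $\Gamma_3^0$, which proves the second assertion.

Lemma \ref{depth}(1) gives $R_1KR_1\subset\Gamma_3$, so $R_1T\subset T$. Thus $T$ is invariant under $R_1$, and hence under $R_2$. The product $R_1R_2$ fixes $o$. It acts on the set $\mathbb P^1(\Q)$ of edges at $o$ through
\[
R_1R_2|_{t=0}=-\begin{pmatrix}1&2\\0&1\end{pmatrix},
\]
so all its orbits except one fixed point are infinite.

The eigenvectors $\alpha_1$ and $\alpha_1+(1+t)\alpha_2$ of $\sigma_1$ form an $\cO$-basis of the standard lattice. Hence the axis of $\sigma_1$ passes through $o$. So $T$ has at least two edges at $o$, and therefore infinitely many.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
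Lemmas \ref{pell} and \ref{hereditary} show that $\chi$ is nonzero on both centralizers. It remains to rule out finite generation.

The centralizer of the full twist on the first three strands preserves $L_2$, which is the $t^3$-eigenmodule of this twist. It therefore acts on $X_2$, and its minimal subtree contains $T$. By Lemmas \ref{proper} and \ref{tree}, it is not finitely generated.

The centralizer $C$ of $\sigma_3$ preserves $M$, and so acts on the corresponding tree. Suppose that $C$ is finitely generated. By Lemma \ref{proper}, its image in $\mathrm{PGL}(2,\Q(t))$ acts on a locally finite minimal subtree, with finite stabilizers and finite quotient. This image then has only finitely many conjugacy classes of elements of translation length $1$.

Each reflection $s_{u_k}$ of Lemma \ref{pell} has eigenvalues $-t$ and $1$ on $M$, so it has translation length $1$. A conjugacy between the images of $s_{u_j}$ and $s_{u_k}$ must match the eigenlines whose eigenvalues have larger valuation. Hence an element of $\Gamma_4$ sends $u_j$ to a multiple of $u_k$, and so conjugates $s_{u_j}$ to $s_{u_k}$. For $j\ne k$ this is impossible, because their values under $\chi$ differ.
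\end{proof}

For general $n$, we need one more lemma.

\begin{lemma}\label{flats}
If $\Gamma_n^0$ is of type $\mathrm{FP}_{n-2}$, then there is a locally finite subcomplex of $X_{n-1}$ containing every apartment on which some subgroup of $\Gamma_n^0$ acts cocompactly by translations.
\end{lemma}

\begin{proof}
Put $k=n-2$. The chain complex $C_*=C_*(X_{n-1})$ is a free resolution of $\Z$ over $\Z\Gamma_n^0$, and it vanishes above degree $k$. By hypothesis, it is chain homotopy equivalent to a resolution that is finitely generated in degrees at most $k$. Passing to this resolution and back gives an equivariant chain map $F:C_*\to C_*$, homotopic to the identity, such that $F(C_k)$ lies in a finitely generated submodule.

Thus $F(C_k)$ is supported in an invariant subcomplex $X'$ with finitely many orbits of simplices. It is locally finite by Lemma \ref{proper}. Since $C_{k+1}=0$, the homotopy gives
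\[
\mathrm{id}-F=S\partial\quad\text{on }C_k
\]
for an equivariant map $S$.

Let a subgroup $E$ act cocompactly by translations on an apartment $\mathcal A$. The fundamental cycle $c$ of the torus $E\backslash\mathcal A\subset E\backslash X_{n-1}$ satisfies $c=F(c)$. Its support is the whole torus, so $\mathcal A\subset X'$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
First let $n=4$. The group $\overline{\Gamma_4}$ acts on the contractible $2$-complex $X_3$ with finite stabilizers. Hence $H_2(\overline{\Gamma_4};\Q)$ is the space of $2$-cycles in the coinvariants of $C_*(X_3;\Q)$. Orient each triangle by the cyclic order of the types of its vertices, where the type is the valuation of the determinant modulo $3$. The group preserves these orientations. So the orbits of triangles form a basis of the coinvariant $2$-chains.

Let $s=s_{u_k}$ be as in Lemma \ref{pell}, and put $m_k=\chi(s)>0$. In a suitable basis over $\Q(t)$, we have $\sigma_3=\mathrm{diag}(-t,1,1)$ and $s=\mathrm{diag}(1,-t,1)$. Let $y$ be the vertex spanned by this basis, and consider the chain
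\[
c_k=[y,\ \sigma_3y,\ \sigma_3sy]-[y,\ sy,\ \sigma_3sy].
\]
The two triangles form a parallelogram whose opposite sides are identified by $\sigma_3$ and $s$. So $c_k$ is a cycle in the coinvariants.

To a triangle with vertices $y',gy',g'y'$ in a single orbit, attach the multiset $\{0,\chi(g),\chi(g')\}$, up to translation. Since $\chi$ vanishes on the finite vertex stabilizers, this is a well-defined invariant of the orbit of the triangle. The triangles of $c_k$ have invariants $\{0,0,m_k\}$ and $\{0,m_k,m_k\}$. As the $m_k$ are distinct and positive, all these triangles lie in different orbits. The cycles $c_k$ are therefore linearly independent, which proves the first assertion.

Now let $n\ge3$ be arbitrary, and put $m=n-1$. Type $\mathrm{FP}_{n-2}$ passes to subgroups of finite index and to retracts. So it suffices to show that $\Gamma_n^0$ is not of this type.

For $3\le k\le m$, the vector
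\[
w_k=\sum_{i=1}^k(1+t+\dots+t^{i-1})\alpha_i
\]
is orthogonal to $L_{k-1}$. Take an edge of $T$ at $o$, and represent its other endpoint by a lattice $\mathcal L$ with $t\cO^2\subset\mathcal L\subset\cO^2$. By Lemma \ref{tree}, this edge lies on the axis of some $A\in\Gamma_3^0$. Let $p,p'$ be the eigenvectors of $A$ in $L_2\otimes\Q((t))$.

In the basis $p,p',w_3,\dots,w_m$, the element $A$ and the full twists on the first $k$ strands, $3\le k\le n$, are all diagonal. The valuations of their eigenvalues are
\[
(l,-l,0,\dots,0)\ \text{ with }l\ne0,\qquad\text{and}\qquad k\,(\underbrace{1,\dots,1}_{k-1},0,\dots,0).
\]
These $m$ vectors are linearly independent, and all these elements specialize to $I$ at $t=1$. The elements of determinant $1$ in the group that they generate therefore form a subgroup of $\Gamma_n^0$ acting cocompactly by translations on the apartment of this basis. This apartment contains the edge joining
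\[
[\cO^2\oplus\cO w_3\oplus\dots\oplus\cO w_m]\quad\text{and}\quad
[\mathcal L\oplus\cO w_3\oplus\dots\oplus\cO w_m].
\]
The first vertex is fixed, and Lemma \ref{tree} provides infinitely many choices of $\mathcal L$. So no locally finite subcomplex contains all these apartments. By Lemma \ref{flats}, $\Gamma_n^0$ is not of type $\mathrm{FP}_{n-2}$.
\end{proof}

\begin{remark}
We have not decided whether $\Gamma_4$ is finitely generated, or whether $\chi$ spans $H^1(\overline{\Gamma_4};\Q)$. For $n\ge5$, Theorem 1.3 does not answer Salter's question, because $\beta_n$ is not injective and a quotient of $B_n$ need not inherit its finiteness properties. Theorem 1.4 shows that $\chi$ has no extension to a homomorphism on $\Gamma_5$ that vanishes on $\beta_5(B_5)$.
\end{remark}

\end{document}
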